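\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\ab}{\bar\alpha}
\newcommand{\kt}{\ensuremath{k_\perp}}
\newcommand{\sB}{\sigma_{\rm B}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{\bf Analytic comparison of merging algorithms in hadronic
collisions: MLM and CKKW differ at leading logarithmic order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the CKKW, L\"onnblad and MLM merging schemes for $W$+jets in
the double-logarithmic limit, at leading colour and to all orders. The
first two agree and preserve the total cross section. MLM matching to a
dipole shower does not: the excess starts at $\alpha_s^2L^4$, where $L$
is the logarithm of the merging scale. For \kt\ matching the jet rates
follow from a Fredholm determinant, and their sum diverges beyond a
finite value of $\alpha_sL^2$. For cone matching the cross section grows
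exponentially, with an exponent that we find in closed form. Retuning
the shower cannot remove the disagreement of \kt\ matching with CKKW,
but an explicit rejection weight does.
\end{abstract}

\section{Introduction}

Measurements and searches at the LHC depend on simulated samples of
vector bosons accompanied by many jets. These samples combine tree-level
matrix elements of several multiplicities with a parton shower, the two
descriptions being separated by a merging scale $Q_c$. The hard scales
$Q$ under study reach the TeV range, while $Q_c$ stays at a few tens of
GeV. It is therefore important to know which powers of $L=\ln(Q/Q_c)$ a
merging scheme leaves uncancelled.

The three standard prescriptions are the CKKW scheme~\cite{CKKW,Krauss},
the L\"onnblad scheme~\cite{Lonnblad} and the MLM scheme~\cite{MLM}.
Following Mrenna and Richardson~\cite{MR}, Alwall et al.~\cite{Alwall}
compared five implementations numerically for $W$+jets. They judged the
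differences compatible with leading-logarithmic accuracy, suggested that
tuning might reconcile the codes, and left open the formal level at
which the schemes agree. Their comparison is still quoted for this
purpose~\cite{MG7}.

The CKKW family has since been put on firmer ground, through truncated
showers~\cite{HKSS} and unitarised merging~\cite{UMEPS}. For MLM, the
closest work to ours is that of Lavesson and L\"onnblad~\cite{LL}. They
pointed out, for $e^+e^-\to q\bar qg$, that MLM takes its Sudakov factor
from the three-parton state instead of the two-parton state, so that
part of the suppression can be missing. That is the mechanism studied
here. They examined it numerically and deferred the logarithmic
analysis, which to our knowledge has not been carried out. Our way of
measuring a mismatch by an area in the Lund plane~\cite{Lund} follows
the treatment of NLO matching in ref.~\cite{NNDL}.

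Here the comparison is made analytically, for any number of jets. Let
\begin{equation}
  \ab=\frac{\alpha_sN_c}{\pi},\qquad \xi=\ab L^2 ,
\end{equation}
let $\sB$ be the Born cross section, and let $\sigma^{(N)}$ be the total
cross section obtained by merging matrix elements with up to $N$
partons. We keep all terms $\alpha_s^kL^{2k}$ at leading colour and use
the same dipole shower in every scheme. The results are the following.
\begin{itemize}
\item The CKKW and L\"onnblad schemes give the same distribution of
  resolved jets, and $\sigma^{(N)}=\sB$. This is expected from
  refs.~\cite{CKKW,Lonnblad,HKSS} and serves as our reference.
\item MLM gives $\sigma^{(N)}/\sB=1+\xi^2/6+O(\xi^3)$ for every $N\ge1$,
  with either \kt\ or cone matching. Each additional matrix element
  increases the excess.
\item With \kt\ matching there is a critical value,
  $\pi^2/4<\xi_*\le9\pi/4$, such that $\sigma^{(N)}\to\infty$ as
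  $N\to\infty$ if and only if $\xi\ge\xi_*$.
\item With cone matching the limit $N\to\infty$ is finite, and
  $\ln(\sigma^{(\infty)}/\sB)\sim c\,\xi$ at large $\xi$. The constant
  is $c=1/(\tau^{4/\sqrt5}-1)\simeq0.73$, where $\tau=(1+\sqrt5)/2$.
\end{itemize}

Section~\ref{sec:proc} defines the schemes and the shower, and
section~\ref{sec:gen} sets up the limit. The two versions of MLM are
solved in sections~\ref{sec:kt} and~\ref{sec:cone}. In
section~\ref{sec:syst} we vary the assumptions, extend the failure of
\kt\ matching to a much wider class of showers, and give the correction.

\section{Merging procedures}
\label{sec:proc}

Each scheme starts from tree-level samples with $n=0,\dots,N$ partons
resolved at $Q_c$. An event is kept with a probability $W$, which
represents the absence of further radiation above a veto scale $Q_ce^t$.
For $n<N$ one has $t=0$. For $n=N$ the veto scale is the lowest jet scale
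of the matrix-element event, so that the shower may add softer
jets~\cite{MR,Alwall}. The schemes differ in how $W$ is obtained.

\subsection{CKKW}

The event is clustered with the \kt\ algorithm, which gives a tree with
nodal scales $q_1>\dots>q_n$. An external line of flavour $f$ starting
at the scale $q$ receives the analytic Sudakov factor
$\Delta_f(q,Q_ce^t)$. An internal line receives the ratio of the factors
at its two ends. Only the leading terms will be needed,
\begin{equation}
  \Delta_f(q,q')=\exp\Big[-\frac{\alpha_sC_f}{\pi}\ln^2\frac q{q'}\Big],
  \qquad C_q=C_F,\quad C_g=C_A .
  \label{eq:sud}
\end{equation}

\subsection{The dipole shower and the L\"onnblad scheme}
\label{sec:shower}

We call a pair $(i,j)$ of colour-adjacent partons a \emph{link}, and
write $s_{ij}=2p_i\cdot p_j$ and $\ell_{ij}=\ln(\sqrt{s_{ij}}/Q_c)$. The
emission of a soft gluon $g$ replaces a link with $\ell=\ell_{ij}$ by two
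links with $\ell'=\ell_{ig}$ and $\ell''=\ell_{gj}$. It is described by
$\kt^2=s_{ig}s_{gj}/s_{ij}$ and by a rapidity $y$ in the dipole frame:
\begin{equation}
  \kappa\equiv\ln\frac{\kt}{Q_c}=\ell'+\ell''-\ell,\qquad
  y=\ell'-\ell''.
  \label{eq:ky}
\end{equation}
By a \emph{dipole shower} we mean a cascade with three properties.
\begin{enumerate}
\item It is ordered in \kt\ and starts at a scale of order $Q$.
\item Each link radiates independently, with density
  \begin{equation}
    dP=\ab\,d\kappa\,dy,\qquad |y|<\ell-\kappa .
    \label{eq:dP}
  \end{equation}
\item Recoil does not displace existing partons by a logarithmically
  large amount.
\end{enumerate}
The bound in eq.~(\ref{eq:dP}) says that the light-cone fractions
$s_{gj}/s_{ij}$ and $s_{ig}/s_{ij}$ taken from the two ends are below
one. For an incoming end it is enforced by the parton densities. This is
the usual phase space of dipole cascades~\cite{GP,SK,PanScales}. The
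third property holds for global recoil maps that only rescale the dipole
ends~\cite{PanScales}. Local recoil is discussed in
section~\ref{sec:isr}.

In the L\"onnblad scheme one reconstructs an ordered shower history for
the event. The weight $W$ is the product of the shower's no-emission
probabilities for the successive states, each taken between its own
scale and the next one, and the last one down to the veto scale.

\subsection{The MLM procedure}

The $n$-parton event is showered from the hard scale, with no use of
intermediate states. The result is clustered into jets. The event is
kept if every parton is matched by a jet and no further jet is resolved
at the veto scale. Two versions were compared in ref.~\cite{Alwall}:
\begin{itemize}
\item \emph{\kt\ matching}, where partons and jets are resolved by the
  longitudinally invariant \kt\ measure;
\item \emph{cone matching}, where they must have $p_\perp>Q_c$ and be
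  separated by a fixed distance $R$ in rapidity and azimuth.
\end{itemize}
Implementations vary in their treatment of the sample $n=N$. The
exclusive rates with $n<N$, and hence the divergence found below, do not
depend on that choice.

\section{General properties of the double-logarithmic limit}
\label{sec:gen}

We consider $q\bar q'\to W$ at a boson mass $Q$, and take $\alpha_s\to0$
at fixed $\xi$, $N$ and $Q/\sqrt s$, with no rapidity cut on the jets.
Limits in $N$ or $\xi$ are taken afterwards. The standard
simplifications then apply. Only soft gluons with widely different
energies and angles contribute. The running of the coupling, the
evolution of the parton densities and constant factors in any scale each
cost at least one power of $L$. This includes the jet radius and the
ratio between the generation and matching cuts. Until
section~\ref{sec:colour} we set $2C_F=C_A=N_c$.

\subsection{Matrix elements and cuts}

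Label the partons $0,1,\dots,n+1$ in colour order, with $0$ and $n+1$
incoming. In the Born rest frame define
\begin{equation}
  x_i=\ln(E_i/Q_c),\qquad r_{ij}=\ln(1/\theta_{ij}),\qquad
  r_i=r_{i,i+1}.
\end{equation}
Then $x_0=x_{n+1}=L$, the gluons have $x_i<L$, and the links have
\begin{equation}
  \ell_i=\tfrac12(x_i+x_{i+1})-r_i,\qquad i=0,\dots,n .
  \label{eq:ell}
\end{equation}

We use the following known result~\cite{BCM}. For strongly ordered
energies, the leading-colour tree cross section is built by inserting
the gluons in order of decreasing energy, an insertion into the link
$(i,j)$ giving the factor
\begin{equation}
  \frac{\ab}{4\pi}\,\frac{d^3p_g}{E_g}\,
  \frac{p_i\cdot p_j}{(p_i\cdot p_g)(p_g\cdot p_j)} .
\end{equation}
This factor is logarithmic in the two regions
$\theta_{ig}\ll\theta_{ij}$ and $\theta_{gj}\ll\theta_{ij}$. In each it
equals $\ab\,dx_g\,dr$, and the opening $r_{ij}$ is replaced by the pair
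$(r,r_{ij})$ or $(r_{ij},r)$, with $r>r_{ij}$. Every pair of openings
arises in exactly one such way, and the smallest opening stays equal to
zero. By induction,
\begin{equation}
  d\sigma_n^{\rm tree}=\sB\,\ab^n\prod_{i=1}^ndx_i\;
  \sum_{j=0}^n\Big[\prod_{i\ne j}dr_i\Big]_{r_j=0},\qquad r_i\ge0,
  \label{eq:tree}
\end{equation}
and the remaining angles are $r_{ik}=\min(r_i,\dots,r_{k-1})$.

The distance of a gluon to a beam is $E_i\theta_{i,\rm beam}$. The
distance between two gluons with $\Delta R\ll1$ is
$\min(E_i,E_k)\theta_{ik}$. For $\Delta R\gtrsim1$ both this expression
and the hadronic measure are at least of the order of the smaller beam
distance. We may thus use $d_{ik}=\min(x_i,x_k)-r_{ik}$ as the logarithm
of the \kt\ measure for all pairs, beams included. Since
$r_{ik}\le r_i$ and $r_{ik}\le r_{k-1}$, the smallest measure is attained
on a link. The \kt\ cut is therefore
\begin{equation}
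  r_i<\min(x_i,x_{i+1}),\qquad i=0,\dots,n .
  \label{eq:cut}
\end{equation}
A clustering step removes the softer end of the link with the smallest
measure.

\subsection{Shower histories}
\label{sec:hist}

In this limit \kt\ clustering is the exact inverse of the ordered shower.
To see this, let the link $(i,j)$ emit $g$ closer to $i$, so that
$r\equiv r_{ig}>r_{ij}$. Equations~(\ref{eq:ky}) and (\ref{eq:ell}) give
\begin{equation}
  \kappa=x_g-r,\qquad y=\tfrac12(x_i-x_j)-r+r_{ij},\qquad
  d\kappa\,dy=dx_g\,dr .
\end{equation}
The bound in eq.~(\ref{eq:dP}) becomes $x_g<x_i$ and
$x_g-x_j<2(r-r_{ij})$. The measures of the new links obey
\begin{equation}
  d_{ig}=\kappa,\qquad
  d_{gj}=\min(x_g,x_j)-r_{ij}\ge\min(\kappa,d_{ij}).
  \label{eq:newd}
\end{equation}
Suppose that $\kappa$ lies below all measures of the old state. The
second bound then follows from $\kappa<d_{ij}$, and by
eq.~(\ref{eq:newd}) the clustering removes $g$ first.

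Conversely, in a given state let $(i,g)$ be the link of smallest
measure, $g$ its softer end and $j$ the other neighbour of $g$. From
$d_{ig}<d_{gj}$ we get $r_{ig}>r_{gj}=r_{ij}$, and then
$d_{ij}\ge d_{gj}>d_{ig}$. The state therefore arises from an ordered
emission, and from only one.

Each resolved state thus has a unique history
$L>\kappa_1>\dots>\kappa_n>0$, with $\kappa_j=\ln(q_j/Q_c)$. Moreover
$d\sigma_n^{\rm tree}/\sB$ is the product of the densities~(\ref{eq:dP})
along that history.

\subsection{The CKKW and L\"onnblad weights}

By eq.~(\ref{eq:ky}), an emission at $\kappa_j$ adds one link and raises
$\sum_i\ell_i$ by $\kappa_j$. The total emission rate at a scale
$\kappa$ along the history is therefore
\[
  2\ab\sum_i(\ell_i-\kappa)
  =2\ab\Big[(L-\kappa)+\sum_{\kappa_j>\kappa}(\kappa_j-\kappa)\Big].
\]
Integrating from $t$ to $L$ gives the L\"onnblad weight,
\begin{equation}
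  W_0=\exp\Big\{-\ab\Big[(L-t)^2+\sum_{j=1}^n(\kappa_j-t)^2\Big]\Big\}.
  \label{eq:W0}
\end{equation}
In CKKW the factors of the emitting line cancel at each node. What
remains is $\Delta_q^2(Q,Q_ce^t)\prod_j\Delta_g(q_j,Q_ce^t)$, which by
eq.~(\ref{eq:sud}) is again $W_0$.

The product $W_0\,d\sigma_n^{\rm tree}/\sB$ is the probability
distribution of the plain shower, stopped at $Q_c$ or at its $N$th
emission. Both schemes therefore have $\sigma^{(N)}=\sB$. We denote
averages over this distribution by $\langle\cdots\rangle_N$.

\section{Studies of \kt\ matching}
\label{sec:kt}

\subsection{Event weights}

In MLM the shower acts on the final $n$-parton state, all of whose
measures are at least $t$. By eq.~(\ref{eq:newd}), an emission with
$\kappa>t$ preserves this property and adds one resolved parton.
Emissions with $\kappa<t$ are undone by the clustering, as shown in
section~\ref{sec:hist}. The event is thus kept exactly when no link
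radiates above $t$, and
\begin{equation}
  W_{\rm MLM}=\exp\Big\{-\ab\sum_{i=0}^n(\ell_i-t)^2\Big\}.
  \label{eq:WM}
\end{equation}
For a single branching, $\ell'+\ell''=\ell+\kappa$ implies
\begin{equation}
  (\ell-t)^2+(\kappa-t)^2-(\ell'-t)^2-(\ell''-t)^2
  =\tfrac12\big[(\ell-\kappa)^2-y^2\big]\equiv h>0 .
  \label{eq:h}
\end{equation}
This is the area of the Lund triangle of the parent link that neither
daughter link can reach. We call it the \emph{hole} of the branching. It
lies above the emitted gluon in \kt, so it plays no role in an ordered
cascade, but MLM relies on the daughters to fill it.

Summing eq.~(\ref{eq:h}) along the history, we obtain
\begin{equation}
  W_{\rm MLM}=W_0\,e^{\ab H},\qquad
  H=\sum_{j=1}^nh_j=L^2+\sum_{j=1}^n\kappa_j^2-\sum_{i=0}^n\ell_i^2 ,
  \label{eq:H}
\end{equation}
and hence
\begin{equation}
  \sigma^{(N)}=\sB\,\big\langle e^{\ab H}\big\rangle_N .
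  \label{eq:avg}
\end{equation}
The zero-jet rate is correct, and every state with a jet is produced too
often. Raising $N$ adds positive terms to $H$, so $\sigma^{(N)}$
increases with $N$. The plain shower has finitely many emissions above
$Q_c$ with probability one, since its rate is at most $2\ab L(n+1)$.
Monotone convergence then gives
\begin{equation}
  \sigma^{(\infty)}\equiv\lim_{N\to\infty}\sigma^{(N)}
  =\sum_{n=0}^\infty\sigma_n ,
  \label{eq:sum}
\end{equation}
where $\sigma_n$ is the exclusive MLM rate, computed with $t=0$.

At order $\ab^2$ only the one-emission term of eq.~(\ref{eq:avg})
contributes to the excess. For every $N\ge1$,
\begin{equation}
  \frac{\sigma^{(N)}}{\sB}
  =1+\ab^2\int_0^Ld\kappa\int_{|y|<L-\kappa}dy\;h+O(\xi^3)
  =1+\frac{\xi^2}{6}+O(\xi^3).
  \label{eq:second}
\end{equation}

\subsection{Event rates}
\label{sec:rates}

The rates $\sigma_n$ can be found for all $n$. For later use we let the
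weight be $\prod_if(\ell_i)$, for any continuous $f$ with $0<f\le1$. The
dipole shower has $f(\ell)=e^{-\ab\ell^2}$. Define two kernels on the
interval $(0,L)$,
\begin{equation}
  K(x,x')=\ab\int_{|x-x'|/2}^{(x+x')/2}f(\ell)\,d\ell,\qquad
  F(x,x')=f\Big(\frac{x+x'}2\Big).
  \label{eq:K}
\end{equation}
Then
\begin{equation}
  \frac{\sigma_n}{\sB}=\sum_{j=0}^n\big(K^jFK^{n-j}\big)(L,L)
  =\frac1{(n+1)\,\ab}\,\frac{d^2}{dL^2}\Tr K^{n+1}.
  \label{eq:rates}
\end{equation}

The first equality holds because the measure~(\ref{eq:tree}), the
cut~(\ref{eq:cut}) and the weight all factorise over links. Integrating
$\ab f(\ell_i)$ over $0<r_i<\min(x_i,x_{i+1})$ gives $K$, and the link
with $r_j=0$ gives $F$. For the second equality, note first that
$d\Tr K^m/dL=mK^m(L,L)$. In $K^m(L,L)$ write each integration variable
as $L-w$ and differentiate at fixed $w$. The boundary terms vanish
because $K(0,x)=0$. Each kernel contributes
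$(\partial_x+\partial_{x'})K=\ab F$, which reproduces the sum over $j$.

For small $z$, eq.~(\ref{eq:rates}) sums to a Fredholm determinant,
\begin{equation}
  \sum_{n=0}^\infty z^n\sigma_n
  =-\frac{\sB}{z\ab}\,\frac{d^2}{dL^2}\ln\det(1-zK).
  \label{eq:det}
\end{equation}
This form was suggested by inverse spectral theory. It has the structure
of Dyson's formula for a potential~\cite{Dyson}, with $f$ in the role of
Simon's $A$-function~\cite{Simon}.

The kernel $K$ is continuous and symmetric, and positive for $x,x'>0$.
By Jentzsch's theorem~\cite{Jentzsch}, such a kernel has a simple
eigenvalue $\lambda>0$, larger than all others in modulus, with a
positive normalised eigenfunction $\psi$. Inserting the spectral
decomposition into the first form of eq.~(\ref{eq:rates}) gives, at
large $n$,
\begin{equation}
  \frac{\sigma_n}{\sB}
  =\lambda^n\big[\,n\,\psi(L)^2\,(\psi,F\psi)+O(1)\big].
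  \label{eq:asym}
\end{equation}
The ratio of successive jet rates tends to $\lambda$, and the
sum~(\ref{eq:sum}) is finite if and only if $\lambda<1$.

The eigenvalue is continuous in $L$. It is strictly increasing, because
$\psi$ extended by zero is a trial function on a longer interval but is
not positive there. To find its limit, define
\begin{equation}
  \Phi(s)=\ab\int_{|s|/2}^\infty f(\ell)\,d\ell,\qquad
  \mu=\int_{-\infty}^{\infty}\Phi(s)\,ds
  =4\ab\int_0^\infty\ell f(\ell)\,d\ell .
  \label{eq:mu}
\end{equation}
Since $K(x,x')\le\Phi(x-x')$, we have $\lambda\le\mu$. A constant trial
function gives
\begin{equation}
  \lambda\ge\frac{\ab}{L}\int_0^Lf(\ell)\,M(\ell)\,d\ell,\qquad
  M(\ell)=\begin{cases}4L\ell-6\ell^2,&\ell<L/2,\\
  2(L-\ell)^2,&\ell>L/2,\end{cases}
  \label{eq:trial}
\end{equation}
where $M$ is the area of the region $|x-x'|<2\ell<x+x'$ in the square
$(0,L)^2$. The part $\ell<L/2$ alone tends to $\mu$ as $L\to\infty$.
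Hence $\lambda\to\mu$.

For the dipole shower $\lambda$ depends only on $\xi$, and $\mu=2$.
Because $K(x,x')<\ab\min(x,x')$, and the kernel $\min(x,x')$ has largest
eigenvalue $4L^2/\pi^2$, we have $\lambda<4\xi/\pi^2$. In
eq.~(\ref{eq:trial}) we may replace $M$ by $4L\ell-6\ell^2$ and extend
the integral to infinity, since both steps lower it. Therefore
\begin{equation}
  2-\frac32\sqrt{\frac\pi\xi}\;\le\;\lambda(\xi)\;<\;\frac{4\xi}{\pi^2}.
\end{equation}
There is thus a unique $\xi_*$ with $\lambda(\xi_*)=1$, and
\begin{equation}
  \sigma^{(\infty)}=\infty\iff\xi\ge\xi_*,\qquad
  \frac{\pi^2}4<\xi_*\le\frac{9\pi}4 .
  \label{eq:crit}
\end{equation}
Above $\xi_*$ the merged cross section grows at least geometrically with
the number of matrix elements supplied.

\subsection{Kinematical distributions}
\label{sec:dist}

Equation~(\ref{eq:H}) gives the distortion of any distribution of
resolved jets. For $N=1$ it is elementary. Let the leading jet have
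rapidity $\eta$ and $v=\ln(Q/p_\perp)$, with $|\eta|<v<L$. Setting
$t=\kappa_1=L-v$ in eqs.~(\ref{eq:W0}) and (\ref{eq:WM}), we find
\begin{equation}
  \frac1{\sB}\frac{d\sigma}{dv\,d\eta}=
  \begin{cases}
  \ab\,e^{-\ab v^2}&\text{CKKW and L\"onnblad},\\[2pt]
  \ab\,e^{-\ab(v^2+\eta^2)/2}&\text{MLM}.
  \end{cases}
  \label{eq:dist}
\end{equation}
At central rapidity MLM generates only half of the Sudakov exponent. Its
jets are also too central, the rapidity plateau being replaced by a
Gaussian. Integrating and adding the zero-jet rate gives
\begin{equation}
  \frac{\sigma^{(1)}}{\sB}
  =e^{-\xi}+\ab\Big(\int_0^Le^{-\ab v^2/2}dv\Big)^2
  =e^{-\xi}+\frac\pi2\,{\rm erf}^2\sqrt{\xi/2},
  \label{eq:one}
\end{equation}
which tends to $\pi/2$ at large $\xi$.

Some values are listed in table~\ref{tab:one}. Its first row corresponds
to the lowest merging scale of ref.~\cite{Alwall}, $Q_c=10$~GeV for an
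on-shell $W$. There the effect is smaller than the scale variations of
the jet rates reported in that study, so the two findings do not
conflict. With the same coupling, eq.~(\ref{eq:crit}) puts the critical
ratio $Q/Q_c$ between about $10^2$ and $3\times10^3$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|cc|cc|}
\hline
$\xi$&$Q/Q_c$&$\sigma$[tot]&$\sigma$[$\ge1$ jet]\\
\hline
0.5&8&1.03&1.08\\
1&20&1.10&1.16\\
2&68&1.25&1.29\\
$\infty$&&$\pi/2$&$\pi/2$\\
\hline
\end{tabular}
\caption{\label{tab:one}\small Ratios of MLM to CKKW cross sections for
$N=1$, from eq.~(\ref{eq:one}). The second column uses
$\alpha_s=0.118$. Subleading logarithms are omitted, so the entries are
not predictions for a particular code.}
\end{center}
\end{table}

\section{Studies of cone matching}
\label{sec:cone}

\subsection{Event weights}

A fixed cone size removes from the matrix elements all pairs of mutually
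collinear gluons. The remaining gluons are emitted independently from
the incoming lines. With $z=\ln(p_\perp/Q_c)$, they have density
$\ab\,dz\,d\eta$ in the triangle $0<z<L-|\eta|$, and their colour order
is their rapidity order $\eta_1<\dots<\eta_n$. In the plain shower the
cone jets form a Poisson process with this density, so the reference
weight is now $W_0=e^{-\ab(L-t)^2}$.

Radiation collinear to a gluon stays inside its jet and causes no
rejection. A new jet from link $i$ has $\eta_i<\eta<\eta_{i+1}$. Its two
light-cone fractions are $e^{z-z_i-(\eta-\eta_i)}$ and
$e^{z-z_{i+1}-(\eta_{i+1}-\eta)}$. The link therefore covers the area
\begin{equation}
  A_i=\int_{\eta_i}^{\eta_{i+1}}d\eta\;
  \min\big(z_i+\eta-\eta_i,\;z_{i+1}+\eta_{i+1}-\eta\big)
  \label{eq:A}
\end{equation}
of the triangle. The two end links are included by setting
$(\eta_0,z_0)=(-L,0)$ and $(\eta_{n+1},z_{n+1})=(L,0)$. The uncovered
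part of the triangle lies above the softest gluon, and hence above $t$.
It follows that
\begin{equation}
  W_{\rm MLM}=W_0\,e^{\ab H},\qquad H=L^2-\sum_{i=0}^nA_i .
  \label{eq:Hcone}
\end{equation}

For one gluon $H$ equals the hole~(\ref{eq:h}). Equations
(\ref{eq:second}), (\ref{eq:dist}) and (\ref{eq:one}) thus hold for cone
matching too. Adding a softer gluon lowers the integrand of
eq.~(\ref{eq:A}), so $\sigma^{(N)}$ again increases to the sum of the
exclusive rates. This time $H\le L^2$, and
$\sigma^{(\infty)}\le\sB e^\xi$ is finite.

\subsection{Event rates}

The growth at large $\xi$ is
\begin{equation}
  \lim_{\xi\to\infty}\frac1\xi\ln\frac{\sigma^{(\infty)}}{\sB}
  =c=\frac1{\tau^{4/\sqrt5}-1}\simeq0.73,\qquad
  \tau=\frac{1+\sqrt5}2 .
  \label{eq:gold}
\end{equation}
The tree cross sections with no veto add up to $\sB e^\xi$.
Asymptotically, the MLM veto thus cancels only 27\% of the exponent that
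it is meant to cancel.

To derive eq.~(\ref{eq:gold}), measure $\eta$ and $z$ in units of $L$.
The triangle then has unit area, and
\begin{equation}
  \frac{\sigma^{(\infty)}}{\sB}=\sum_n\xi^n\!\int_{\eta_1<\dots<\eta_n}
  \prod_idz_i\,d\eta_i\;e^{-\xi\sum_iA_i}.
\end{equation}
With $\delta_i=\eta_{i+1}-\eta_i$, eq.~(\ref{eq:A}) gives
\begin{equation}
  0\le A_i-\delta_i\min(z_i,z_{i+1})\le\tfrac12\delta_i^2,\qquad
  A_i\le\delta_i .
  \label{eq:Abound}
\end{equation}

Consider first a rectangle of width $\epsilon$ and height $b$. Put
$z=bu$, $s_i=\xi b\,\delta_i$ and $S=\xi b\,\epsilon$. If $A_i$ is
replaced by $\delta_i\min(z_i,z_{i+1})$, each step along the chain has
the weight $e^{-s\min(u,u')}ds\,du'$. We look for $c>0$ and a positive
function $\varphi$ such that
\begin{equation}
  \varphi(u)=\int_0^1\frac{\varphi(u')\,du'}{c+\min(u,u')} .
  \label{eq:eig}
\end{equation}
In terms of $G(u)=\int_u^1\varphi$, this is equivalent to
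\[
  G''=\frac{G}{(c+u)^2},\qquad G(1)=0,\qquad -G'(0)=\frac{G(0)}c .
\]
The first two conditions are solved by $G=w^{1-\tau}-w^\tau$, with
$w=(c+u)/(c+1)$. The third requires
$[c/(c+1)]^{\sqrt5}=(2-\tau)/(1+\tau)=\tau^{-4}$, which gives the value
of $c$ in eq.~(\ref{eq:gold}). The function $\varphi=-G'$ lies between
two positive constants.

Now define $P$ by
\begin{equation}
  e^{-s\min(u,u')}=e^{cs}\,\frac{\varphi(u)}{\varphi(u')}\,P(s,u'|u).
  \label{eq:P}
\end{equation}
By eq.~(\ref{eq:eig}), $P$ is the transition density of a Markov chain.
Given the heights, its steps $s$ are independent exponential variables
with rates between $c$ and $c+1$. The mean number of points within a
distance $S$ of the first is thus at most $\nu=1+(c+1)S$. Along a chain
the ratios of $\varphi$ telescope to a factor bounded above and below.

Divide the triangle into vertical strips of width $\epsilon$. For an
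upper bound, enlarge each strip to a rectangle, and drop the suppression
from the end links and from links that cross a strip boundary. The
integral over the first point in a rectangle gives $S$. By
eqs.~(\ref{eq:Abound}) and (\ref{eq:P}), the rectangle then contributes
at most $1+{\rm const}\times S\nu e^{cS}$.

For a lower bound, leave the two outermost strips empty and inscribe a
rectangle in each of the others. Require the first point of each
rectangle to lie within $s<1$ of its left edge. Let $\rho$ be the
distance in $s$ from its last point to the right edge. Since
$A_i\le\delta_i$, the end links and crossing links cost at most a factor
$e^{-2\xi\epsilon}$ overall and $e^{-(1+\rho)/b}$ per rectangle. The sum
over chains is at least the average over the Markov chain stopped at its
last point inside. A rectangle therefore contributes at least
\[
  {\rm const}\times\Big\langle\exp\Big[c(S-1-\rho)-\frac{1+\rho}b
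  -\frac1{2\xi b^2}\sum_is_i^2\Big]\Big\rangle_P .
\]
All rates are at least $c$, so $\langle\rho\rangle_P\le1/c$ and
$\langle\sum_is_i^2\rangle_P\le2\nu/c^2=O(\xi)$. By Jensen's inequality
the contribution is at least $e^{cS}$ times a constant independent of
$\xi$, for $\xi$ large.

At large $\xi$, the quantity $\xi^{-1}\ln(\sigma^{(\infty)}/\sB)$ thus
lies between $c$ times the lower and the upper Riemann sum for the area
of the triangle, up to $2\epsilon$. Letting $\epsilon\to0$ gives
eq.~(\ref{eq:gold}).

\section{Systematic studies}
\label{sec:syst}

We now ask how much of the disagreement depends on our choice of shower.
Sections~\ref{sec:isr} to~\ref{sec:colour} concern \kt\ matching.

\subsection{Recoil, initial-state radiation and starting scales}
\label{sec:isr}

Equation~(\ref{eq:WM}) is the probability of having no emission above
the veto scale, and this does not depend on the recoil scheme. Emissions
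below that scale are softer than every measure in the event, so their
recoil is negligible in local schemes as well. The acceptance is then at
least~(\ref{eq:WM}), and both the excess and the divergence remain.

The divergence does not depend on the initial-state shower either.
Suppose only that
\begin{itemize}
\item links between two outgoing gluons radiate at most with the
  density~(\ref{eq:dP});
\item all other radiation above $Q_c$ has an integrated rate at most
  $B(\xi)$, independent of $n$;
\item events with no emission above $Q_c$ are kept.
\end{itemize}
Then $W\ge e^{-B}\prod_ie^{-\ab\ell_i^2}$ for $n<N$. The exclusive rates
are at least $e^{-B}$ times those of eq.~(\ref{eq:rates}), and
$\sigma^{(N)}\to\infty$ for $\xi\ge\xi_*$.

The $p_\perp$-ordered {\sc Pythia} shower~\cite{SS} has this structure,
since its final-state radiation uses dipole phase space and the rest
comes from a fixed number of emitters. Lowering the starting scales of
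individual partons, as in ref.~\cite{MG7}, only removes emissions and
does not evade the bound.

Cone matching behaves differently. If a shower fills the whole
$(\eta,z)$ triangle exactly once, whatever gluons are present, then
$H=0$ in eq.~(\ref{eq:Hcone}) and the cone-jet rates are correct.

\subsection{Retuning the shower}
\label{sec:tune}

One may try to compensate for the holes by making the links radiate
more. This replaces $e^{-\ab\ell^2}$ by another function $f(\ell)$,
independent of $Q$. No such function makes $\Sigma(L)=\sum_n\sigma_n$
independent of the merging scale. More precisely, with $\mu$ as in
eq.~(\ref{eq:mu}),
\begin{equation}
  \begin{array}{ll}
  \mu>1:&\Sigma(L)=\infty\ \text{ for all large }L,\\[3pt]
  \mu\le1:&\int_0^\infty\Sigma(L)\,dL<\infty .
  \end{array}
  \label{eq:dich}
\end{equation}

The first line follows from eq.~(\ref{eq:asym}) and $\lambda\to\mu$. For
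the second, integrate eq.~(\ref{eq:rates}) twice and use
$K(x,x')\le\Phi(x-x')$:
\begin{equation}
  \int_0^L(L-L')\,\frac{\Sigma(L')}{\sB}\,dL'
  =\frac1{\ab}\sum_{m\ge1}\frac{\Tr K^m}m
  \le\frac L{\ab}\sum_{m\ge1}\frac{\Phi^{*m}(0)}m ,
  \label{eq:twice}
\end{equation}
where $\Phi^{*m}$ is the $m$-fold convolution. The function $\Phi$ is
bounded and positive, with integral at most one. Its Fourier transform
is therefore square integrable, at most $1-{\rm const}\times k^2$ in
modulus near $k=0$, and bounded away from one in modulus elsewhere.
Hence $\Phi^{*m}(0)=O(m^{-1/2})$, and the last sum converges. The left
side of eq.~(\ref{eq:twice}) is at least
$\frac L2\int_0^{L/2}\Sigma/\sB$, which proves the second line.

For example, multiplying the shower coupling by $\gamma$ gives
$\mu=2/\gamma$. The divergence persists for all $\gamma<2$. For
$\gamma\ge2$ the average of the cross section over $L$ tends to zero.

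\subsection{Other showers}
\label{sec:other}

At the level of distributions the obstruction is more general. Suppose
that the MLM acceptance is a product of factors, each an arbitrary
function of the Born kinematics and of at most $m$ consecutive partons
in the colour order. Independently radiating links have $m=2$, whatever
their kernels, frame or starting scale. Independently radiating partons,
each with a region fixed by its two colour neighbours, have $m=3$. No
acceptance of this kind equals $W_0$ on the sample with $m+1$ gluons.

To show this, take two collinear gluons $A$ and $B$ with $x_A>x_B$.
Place $m-1$ softer gluons between them in colour order, all much closer
in angle to $B$ than $A$ is. These are clustered first, at scales that
depend on neither $x_B$ nor $r_{AB}$. Next $B$ is clustered at
$\kappa=x_B-r_{AB}$, and finally $A$ is clustered with the beam.
Equation~(\ref{eq:W0}) gives
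\begin{equation}
  \frac{\partial^2\ln W_0}{\partial x_B\,\partial r_{AB}}=2\ab .
\end{equation}
We can vary $r_{AB}$ by moving $A$ alone, and $x_B$ by rescaling $B$
alone. No factor of the acceptance contains both gluons, so its
logarithm is a sum of a function of $x_B$ and a function of $r_{AB}$.
Its mixed derivative vanishes, and it cannot equal $\ln W_0$.

\subsection{Colour factors and other processes}
\label{sec:colour}

The second-order term survives at $N_c=3$. Let each half of a link, in
its rest frame, radiate with $C_F$ for a quark end and $C_A/2$ for a
gluon end. Over the one-gluon phase space,
$\int(\ell'^2+\ell''^2)=L^4$ and $\int\kappa^2=L^4/6$. In units of
$\sB(\alpha_s/\pi)^2L^4$, the second-order terms of the samples with
$n=0,1,2$ are then
\[
  2C_F^2,\qquad -2C_F\big(C_F+\tfrac12C_A\big),\qquad
  2C_F^2+\tfrac13C_FC_A .
\]
For $N\ge2$ they add up to
\begin{equation}
  \frac{\sigma^{(N)}}{\sB}=1+2C_F\Big(C_F-\frac{C_A}3\Big)
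  \Big(\frac{\alpha_s}\pi\Big)^2L^4+\dots
\end{equation}
The colour coefficient is $8/9$ for $N_c=3$, and
eq.~(\ref{eq:second}) is recovered at large $N_c$.

At leading colour, a hard process with $k$ links of mass of order $Q$
gives $k$ independent chains. Its generating function, divided by $\sB$,
is the $k$th power of the one found above. The critical value $\xi_*$ is
therefore the same for Higgs production by gluon fusion, for dijets and
for a $W$ recoiling against a hard jet.

\subsection{A corrected MLM weight}
\label{sec:fix}

Equations~(\ref{eq:H}) and (\ref{eq:Hcone}) also provide the remedy.
Before showering, keep each matrix-element event with probability
\begin{equation}
  e^{-\ab H}\le1 ,
\end{equation}
and then apply MLM unchanged. For the dipole shower of
section~\ref{sec:shower} the total weight becomes $W_0$. At our accuracy
the matched jets are then distributed as in the plain shower, and
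$\sigma^{(N)}=\sB$, for every $N$ and $\xi$.

For \kt\ matching the correction reads
\begin{equation}
  H=\ln^2\frac Q{Q_c}+\sum_{j=1}^n\ln^2\frac{q_j}{Q_c}
  -\sum_{i=0}^n\ln^2\frac{\sqrt{s_{i,i+1}}}{Q_c}.
\end{equation}
It involves only the colour flow and the nodal scales, which MLM
generators already compute in order to set the arguments of $\alpha_s$.
The nodal scales carry the non-local information whose absence was
exploited in section~\ref{sec:other}. Away from the strongly ordered
region $H$ may be replaced by $\max(H,0)$, which does not affect the
limit.

\section{Conclusions}

We have determined, at double-logarithmic order, the formal agreement
between the merging schemes that ref.~\cite{Alwall} left open. With a
common dipole shower, the CKKW and L\"onnblad schemes coincide. MLM
differs from both by the explicit factor $e^{\ab H}$, and its total
cross section retains a term $\alpha_s^2L^4$. Leading-logarithmic
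accuracy of the shower is thus not enough to make the MLM sample
accurate at that order.

The two versions of MLM fail in different ways. With cone matching the
excess is exponential in $\alpha_sL^2$, and it disappears for a shower
that fills the initial-state radiation plane independently of the hard
partons. With \kt\ matching the sum over multiplicities diverges at a
finite $\alpha_sL^2$. This divergence is driven by final-state dipoles,
and no acceptance that is local in the colour order can reproduce the
CKKW weight.

These statements concern the limit defined in section~\ref{sec:gen}. We
have not computed subleading logarithms, which matter at realistic
scales, and at fixed coupling energy conservation limits the
multiplicity. Nor have we modelled the kinematic reconstruction of the
angular-ordered and virtuality-ordered showers used in
ref.~\cite{Alwall}. The closed forms (\ref{eq:rates}), (\ref{eq:dist})
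and (\ref{eq:one}) give targets against which an implementation can be
tested, by lowering $\alpha_s$ at fixed $\alpha_sL^2$.

\begin{thebibliography}{99}
\bibitem{CKKW} S.~Catani, F.~Krauss, R.~Kuhn and B.R.~Webber,
  JHEP 11 (2001) 063, hep-ph/0109231.
\bibitem{Krauss} F.~Krauss, JHEP 08 (2002) 015, hep-ph/0205283.
\bibitem{Lonnblad} L.~L\"onnblad, JHEP 05 (2002) 046, hep-ph/0112284.
\bibitem{MLM} M.L.~Mangano, M.~Moretti, F.~Piccinini and M.~Treccani,
  JHEP 01 (2007) 013, hep-ph/0611129.
\bibitem{MR} S.~Mrenna and P.~Richardson, JHEP 05 (2004) 040,
  hep-ph/0312274.
\bibitem{Alwall} J.~Alwall et al., Eur.\ Phys.\ J.\ C53 (2008) 473,
  arXiv:0706.2569.
\bibitem{MG7} \emph{Physics Simulations with MadGraph7},
  arXiv:2612.27381, section 3.5.
\bibitem{HKSS} S.~H\"oche, F.~Krauss, S.~Schumann and F.~Siegert,
  JHEP 05 (2009) 053, arXiv:0903.1219.
\bibitem{UMEPS} L.~L\"onnblad and S.~Prestel, JHEP 02 (2013) 094,
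  arXiv:1211.4827.
\bibitem{LL} N.~Lavesson and L.~L\"onnblad, JHEP 04 (2008) 085,
  arXiv:0712.2966.
\bibitem{Lund} B.~Andersson, G.~Gustafson, L.~L\"onnblad and
  U.~Pettersson, Z.\ Phys.\ C43 (1989) 625.
\bibitem{NNDL} K.~Hamilton, A.~Karlberg, G.P.~Salam, L.~Scyboz and
  R.~Verheyen, arXiv:2301.09645.
\bibitem{GP} G.~Gustafson and U.~Pettersson, Nucl.\ Phys.\ B306 (1988)
  746.
\bibitem{SK} S.~Schumann and F.~Krauss, JHEP 03 (2008) 038,
  arXiv:0709.1027.
\bibitem{PanScales} M.~van Beekveld, S.~Ferrario Ravasio, G.P.~Salam,
  A.~Soto-Ontoso, G.~Soyez and R.~Verheyen, arXiv:2205.02237.
\bibitem{BCM} A.~Bassetto, M.~Ciafaloni and G.~Marchesini,
  Phys.\ Rept.\ 100 (1983) 201.
\bibitem{Dyson} F.J.~Dyson, Commun.\ Math.\ Phys.\ 47 (1976) 171.
\bibitem{Simon} B.~Simon, Ann.\ of Math.\ 150 (1999) 1029.
\bibitem{Jentzsch} R.~Jentzsch, J.\ Reine Angew.\ Math.\ 141 (1912) 235.
\bibitem{SS} T.~Sj\"ostrand and P.Z.~Skands, Eur.\ Phys.\ J.\ C39 (2005)
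  129, hep-ph/0408302.
\end{thebibliography}

\end{document}
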